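\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rel}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\imp}{\Rightarrow}
\newcommand{\allr}{\forall^{\mathrm r}}
\newcommand{\rr}{^{\mathrm r}}
\newcommand{\PA}{\mathrm{PA}^\omega}
\newcommand{\CA}{\mathrm{CA}^\omega}
\newcommand{\CAr}{\mathrm{CA}^{\omega\mathrm r}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\cst}[1]{\mathsf{#1}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\pad}{\mathbin{@}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Typed realizability for classical analysis\\ without counter-realizers}
\author{Claude}
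\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blot proved that modified bar recursion realizes dependent choice in a typed realizability model built on $\lambda\mu$-calculus, and deduced an extraction theorem for classical analysis. We give a short proof of these results, with the same truth values and the same realizers of the axioms. The control operators occurring in proof terms are definable in pure $\lambda$-calculus, so we need no counter-realizers, no orthogonality and no negative or continuation-passing translation. Bar recursion is verified directly, on a single sequence. The proof works in any model of PCF, under a weaker continuity assumption.
\end{abstract}

\section*{Introduction}

Realizability reads a formula as a specification and a proof as a program that meets it. In Kreisel's version~\cite{Kreisel} the programs are typed and the logic is intuitionistic. Classical proofs can be brought within its reach by a negative translation, combined with Friedman's trick~\cite{Friedman}. They can also be run as they stand, in a language with control operators~\cite{Griffin,Parigot}. This second route leads to Krivine's models~\cite{Krivine09} and to the typed model of Blot~\cite{Blot}, in which programs are tested against counter-realizers. Oliva and Streicher~\cite{OS} and Miquel~\cite{Miquel} relate Krivine's models to the first route through negative translations.

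On both routes dependent choice can be interpreted by a variant of Spector's bar recursion~\cite{Spector}. This was done for the first by Berardi, Bezem and Coquand~\cite{BBC} and by Berger and Oliva~\cite{BO}. For the second, see Blot and Riba~\cite{BR}, Streicher~\cite{Streicher} and Krivine~\cite{Krivine16}. The main result of~\cite[\S\S3.3--3.4]{Blot} is that the operator of~\cite{BO} realizes dependent choice in suitable categories of continuations. Consequently a proof of $\forall x^\sigma\exists y^\iota\,(t=_\tau u)$ in classical analysis yields a $\lambda\mu$-term computing $y$ from $x$.

We reprove this result here (Theorems~\ref{choice}, \ref{adequacy} and~\ref{extraction}), with two simplifications. The first avoids the machinery of both routes. Proof terms use $\mu$ only at types of negative formulas, and at these types $\mu$ is \emph{equal}, in the theory of $\lambda\mu$-calculus, to a pure $\lambda$-term. A short induction shows that this term realizes double-negation elimination. It replaces the falsity values, the orthogonality lemma and the continuation-passing calculus of~\cite{Blot}, as well as the negative translation of~\cite{BO}. The induction is the familiar reduction of \emph{reductio ad absurdum} to atomic formulas~\cite{Prawitz}. What we observe is that it reproduces Blot's proof terms exactly. We also treat relativization inside the adequacy proof, so that no derivation in a relativized theory has to be built.

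The second simplification concerns bar recursion. The proofs in~\cite{Blot,Krivine16} argue by contradiction in two stages. One choice sequence is built to prove an iteration lemma, and a second is obtained by iterating that lemma. The proof in~\cite{BO} has the same two stages, as the premises of a bar induction. We keep their idea of following counterexamples, but build one sequence, apply the hypothesis on choice sequences once, and read off the conclusion. Handling finite and infinite runs together is in the spirit of the arguments by open induction of Berger~\cite{Berger} and Powell~\cite{Powell}, but we need neither that principle nor a recursor on infinite partial sequences.

Our continuity assumption is implied by those of~\cite{Blot}. The assumption that the first-order model satisfies dependent choice is used there to represent arbitrary sequences of elements, and we state it in that form. Section~\ref{assumptions}, on which the proof does not depend, shows that this reading is necessary for adequacy. It also shows that Blot's extraction statement holds without it.

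\section{Logic}

This section recalls the formal systems of~\cite{Blot} and their models.

\subsection{Formulas and proofs}

The sorts are $\sigma,\tau::=\iota\mid\sigma\to\tau$. Individuals are built by application from variables and the constants $\cst k,\cst s,\cst 0,\cst S,\cst{rec}$ of system T. We put $\cst 0^{\sigma\to\tau}=\cst k\,\cst 0^\tau$. Formulas and \emph{negative} formulas are given by
\begin{align*}
A,B&::=t\neq u\mid\bot\mid\rel{t^\iota}\mid A\imp B\mid A\wedge B\mid\forall x\,A,\\
N,N'&::=t\neq u\mid\bot\mid A\imp N\mid N\wedge N'\mid\forall x\,N,
\end{align*}
where $\neq$ is available at every sort. We abbreviate $A\imp\bot$ by $\neg A$, $\neg(t\neq u)$ by $t=u$, and $\neg\forall x\neg A$ by $\exists x\,A$. The relativization predicate $\rel{\cdot}$ gives two more abbreviations:
\[
\allr x\,A\ \equiv\ \forall x\,(\rel x\imp A),\qquad\qquad
\rel{t^{\sigma\to\tau}}\ \equiv\ \allr x^\sigma\,\rel{t\,x}.
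\]
If $\rel{\cdot}$ does not occur in $A$, then $A\rr$ denotes $A$ with every $\forall$ replaced by $\allr$. In this case $A$ and $A\rr$ are both negative.

Sequents have the form $\Gamma\vdash A\mid\Delta$, where $\Delta$ consists of negative formulas. The rules are those of natural deduction for hypotheses, axioms, $\imp$, $\wedge$ and $\forall$, which leave $\Delta$ unchanged, together with two classical rules:
\[
\frac{\Gamma\vdash N\mid N,\Delta}{\Gamma\vdash\bot\mid N,\Delta}\ (\bot_i)
\qquad\qquad
\frac{\Gamma\vdash\bot\mid N,\Delta}{\Gamma\vdash N\mid\Delta}\ (\bot_e)
\]

\subsection{Arithmetic and the axiom of choice}

Axioms are understood to be universally closed. The theory $\PA$ is written without $\rel{\cdot}$. It consists of the equations
\[
x=x,\quad \cst k\,x\,y=x,\quad \cst s\,x\,y\,z=x\,z\,(y\,z),\quad
\cst{rec}\,x\,y\,\cst 0=x,\quad \cst{rec}\,x\,y\,(\cst S z)=y\,z\,(\cst{rec}\,x\,y\,z),
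\]
the axiom $\cst Sx\neq\cst 0$, the Leibniz scheme $\neg A(x)\imp A(y)\imp x\neq y$, and the induction scheme. Classical analysis $\CA$ adds
\[
\forall x^\iota\,\forall y^\sigma\,\exists z^\sigma B(x,y,z)\imp
\exists v^{\iota\to\sigma}\,\forall x^\iota\,B(x,v\,x,v\,(\cst Sx)).
\tag{$\mathrm{DC}$}
\]
The relativized theory $\CAr$ is written in the full language. It has the equations, $\cst Sx\neq\cst 0$, the Leibniz scheme, the axiom $\rel{\cst c}$ for each constant $\cst c$, and the schemes
\begin{gather*}
A(\cst 0)\imp\allr x\,(A(x)\imp A(\cst Sx))\imp\allr x\,A(x),
\tag{$\mathrm{ind}\rr$}\\
\allr x^\iota\,\allr y^\sigma\bigl(\forall z^\sigma\neg A(x,y,z)\imp\forall x'\,A(x',y,y)\bigr)
\imp\exists v\,\allr x\,A(x,v\,x,v\,(\cst Sx)).
\tag{$\mathrm{DC}\rr$}
\end{gather*}
In $(\mathrm{DC}\rr)$ the formula $A$ must have the form $\rel z\wedge A'$, with $A'$ arbitrary. This formulation is Blot's, following~\cite{EO}.

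\subsection{Models}

We fix a model $\M$ of $\PA$ in which $\neq$ is true inequality, and write $n$ for the value of $\cst S^n\cst 0$.

\begin{defi}
The model $\M$ is \emph{closed under sequences} if for every sequence $(b_n)_{n\in\N}$ in $\sigma^\M$ there is $b\in(\iota\to\sigma)^\M$ with $b\,n=b_n$ for all $n\in\N$.
\end{defi}

\section{Syntax and semantics of programs}

We first describe PCF and its models, then remove the control operators from proof terms, and finally recall bar recursion.

\subsection{PCF and categories of continuations}

The types are $T,U::=I\mid 0\mid T\to U\mid T\times U$. We write $\sigma^*$ for the sort $\sigma$ with $\iota$ replaced by $I$. PCF is the simply typed $\lambda$-calculus with pairs, numerals $\num n:I$, and the constants $\cst{succ}$, $\cst{pred}$, $\cst{if}_0$ and $\cst Y$. It defines a term $\Omega=\cst Y(\lambda x.x)$ of each type, and a recursor with
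\[
\cst{rec}\,f\,g\,\num0=f,\qquad \cst{rec}\,f\,g\,\num{n+1}=g\,\num n\,(\cst{rec}\,f\,g\,\num n).
\]
We put $\num0_\iota=\num0$ and $\num0_{\sigma\to\tau}=\lambda x.\num0_\tau$.

A \emph{model of PCF} is a family of sets $D_T$ in which closed terms with parameters from $D$ are interpreted compositionally, so that the $\beta$-equations and the usual equations of the constants hold. We identify such terms with their values. Nothing is assumed about $D_0$.

The $\lambda\mu$-calculus adds terms $[\alpha]M:0$ and $\mu\alpha.M$. Its call-by-name theory has $\beta$ and $\eta$ for functions and pairs, the equations $[\alpha]\mu\beta.M=M\{\alpha/\beta\}$ and $\mu\alpha.[\alpha]M=M$ (for $\alpha$ not free in $M$), and
\[
d(\mu\alpha.M)=\mu\alpha.M\{[\alpha]\,d(-)/[\alpha]-\},\qquad
\mu\alpha^0.M=M\{-/[\alpha]-\},
\tag{$\zeta$}
\]
where $d$ is a projection or application to an argument. Every category of continuations $R^{\mathcal C}$ interprets this theory soundly~\cite{Selinger}, and we use no other fact about these categories.

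Blot works in such a category which also models the constants of PCF. His potential realizers are the morphisms interpreting terms with one free $\mu$-variable $\kappa:I$. They form a model of PCF:
\begin{equation}\label{cat}
D_T=R^{\mathcal C}(\mathbf 1,[T]\parr[I]).
\end{equation}
The map $r\mapsto\mu\kappa.r$ is a bijection from $D_0$ to $R^{\mathcal C}(\mathbf 1,[I])$, with inverse $[\kappa]$.

\subsection{Interpreting classical proofs without control}

Formulas receive types by
\[
\bot^*=(t\neq u)^*=0,\quad \rel{t^\iota}^*=I,\quad (A\imp B)^*=A^*\to B^*,\quad
(A\wedge B)^*=A^*\times B^*,\quad(\forall x\,A)^*=A^*.
\]
The type of a negative formula is thus generated from $0$ by products and by $T\to-$. For these types we define pure $\lambda$-terms $\C_T:((T\to0)\to0)\to T$. Writing $f\triangleright d$ for $\lambda k.f(\lambda x.k\,(d\,x))$, we set
\begin{align*}
\C_0&=\lambda f.f(\lambda x.x),\\
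\C_{T\to U}&=\lambda f a.\C_U(f\triangleright\lambda x.x\,a),\\
\C_{T\times U}&=\lambda f.\pair{\C_T(f\triangleright\pi_1)}{\C_U(f\triangleright\pi_2)}.
\end{align*}

A proof $p$ of $\Gamma\vdash A\mid\Delta$ is sent to a PCF term $p^*:A^*$. This term has a variable of type $B^*$ for each $B$ in $\Gamma$, and a variable $k:N^*\to0$ for each $N$ in $\Delta$. The rules for $\imp$ and $\wedge$ give abstraction, application, pairing and projection. The rules for $\forall$ leave the term unchanged, and the terms for the axioms are given below. The rule $(\bot_i)$ turns $M$ into $k\,M$, and $(\bot_e)$ turns $M$ into $\C(\lambda k.M)$. In these two places Blot uses $[\alpha]M$ and $\mu\alpha.M$.

\begin{lem}\label{same}
In call-by-name $\lambda\mu$-calculus, $\C_T=\lambda f.\mu\alpha.f(\lambda x.[\alpha]x)$. Hence, for a proof $p$ with empty contexts, $p^*$ is equal to Blot's proof term.
\end{lem}

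\begin{proof}
Call the right-hand side $\C'_T$. The equations $(\zeta)$ give $\C'_0f=f(\lambda x.x)$ and
\[
d(\C'f)=\mu\alpha.f(\lambda x.[\alpha]\,d(x))=\C'(f\triangleright d).
\]
By $\eta$, the terms $\C'$ satisfy the recursion that defines $\C$. It follows that
$\C(\lambda k.M)=\mu\alpha.M\{\lambda x.[\alpha]x/k\}$, and this substitution turns each $k\,L$ into $[\alpha]L$.
\end{proof}

\subsection{Bar recursion}

A list is a pair $s:I\times(I\to T)$, with length $|s|=\pi_1s$ and entries $s[i]=\pi_2\,s\,i$. Using the tests $\cst{if}_=$ and $\cst{if}_<$, which are definable in PCF, we put
\[
\epsilon=\pair{\num0}{\lambda i.\Omega},\qquad
s*x=\pair{\cst{succ}\,|s|}{\lambda i.\cst{if}_=\,i\,|s|\,x\,s[i]},\qquad
s\pad h=\lambda i.\cst{if}_<\,i\,|s|\,s[i]\,h.
\]
The list $s=\epsilon*\xi_0*\dots*\xi_{m-1}$ has length $\num m$ and entries $\xi_0,\dots,\xi_{m-1}$. Moreover $(s\pad h)\,\num i$ equals $\xi_i$ for $i<m$ and $h$ for $i\geq m$. The bar recursor and Blot's term for $(\mathrm{DC}\rr)$ are
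\begin{align*}
\cst{barrec}&=\lambda w g.\cst Y\bigl(\lambda r s.\,g\,(s\pad w\,s\,(\lambda x.r\,(s*x)))\bigr),\\
M_{\mathrm{DC}}&=\lambda f g.\cst{barrec}\,\bigl(\lambda s.f\,|s|\,(\cst{last}\,s)\bigr)\,g\,\epsilon,
\end{align*}
where $\cst{last}\,s=\cst{if}_0\,|s|\;\num0_\sigma\,(\pi_1(s[\cst{pred}\,|s|]))$.

\begin{defi}\label{open}
A set $P\subseteq D_0$ is \emph{open} if for every sequence $(\xi_i)_{i\in\N}$ in any $D_T$ there is $\gamma\in D_{I\to T}$ such that:
\begin{itemize}
\item $\gamma\,\num i=\xi_i$ for all $i$;
\item whenever $\psi\,\gamma\in P$, there is $m$ with $\psi\,((\epsilon*\xi_0*\dots*\xi_{m-1})\pad h)\in P$ for all $h\in D_T$.
\end{itemize}
\end{defi}

This weakens a condition of Krivine~\cite[\S1]{Krivine16}. Blot makes the following two assumptions on the model~\eqref{cat}.
\begin{description}
\item[(Seq)] Every sequence in $D_T$ has the form $(\gamma\,\num i)_{i\in\N}$ for some $\gamma\in D_{I\to T}$.
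\item[(Cont)] For all $\psi\in D_{(I\to T)\to0}$ and $\gamma\in D_{I\to T}$ there is $m$ such that $\psi\,\gamma'=\psi\,\gamma$ whenever $\gamma'$ agrees with $\gamma$ on $\num0,\dots,\num{m-1}$.
\end{description}
Under these assumptions every subset of $D_0$ is open.

\section{A realizability model for classical analysis}

We now define the truth values, prove adequacy for logic, arithmetic and choice in turn, and deduce extraction.

\subsection{The realizability relation}

Fix a model $D$ of PCF and a set $P\subseteq D_0$, the \emph{pole}. Each closed formula $A$ with parameters in $\M$ has a truth value $|A|\subseteq D_{A^*}$, and we write $f\Vdash A$ for $f\in|A|$:
\begin{gather*}
|\bot|=P,\qquad
|a\neq b|=\begin{cases}D_0&\text{if }a\neq b,\\P&\text{otherwise,}\end{cases}\qquad
|\rel{a^\iota}|=\begin{cases}\{\num n\}&\text{if }a=n\in\N,\\\emptyset&\text{otherwise,}\end{cases}\\
|A\imp B|=\{f: f\,g\Vdash B\text{ for all }g\Vdash A\},\qquad
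|A\wedge B|=\{f:\pi_1f\Vdash A\text{ and }\pi_2f\Vdash B\},\\
|\forall x^\sigma A|=\textstyle\bigcap_{a\in\sigma^\M}|A\{a/x\}|.
\end{gather*}
This is modified realizability with uniform quantifiers and a realizable falsity (see~\cite{BO26} for a general account). In the model~\eqref{cat} these are exactly Blot's truth values, his parameter being the set $\{\mu\kappa.r:r\in P\}$. At every sort, $|\rel a|$ is independent of $P$.

\subsection{Adequacy}

\subsubsection{Adequacy for first-order logic}

\begin{lem}\label{stable}
If $N$ is negative, then $\C\Vdash\neg\neg N\imp N$.
\end{lem}

\begin{proof}
Let $f\Vdash\neg\neg N$, and note that $d\Vdash N\imp B$ implies $f\triangleright d\Vdash\neg\neg B$. We argue by induction on $N$.
\begin{itemize}
\item If $N$ is atomic, then either $|N|=D_0$ and there is nothing to prove, or $|N|=P$. In the second case $\lambda x.x\Vdash\neg N$, so $\C f=f(\lambda x.x)\in P$.
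\item If $N$ is $A\imp N'$ and $a\Vdash A$, then $\C f\,a=\C(f\triangleright\lambda x.x\,a)\Vdash N'$.
\item If $N$ is $N_1\wedge N_2$, then $\pi_i(\C f)=\C(f\triangleright\pi_i)\Vdash N_i$.
\item If $N$ is $\forall x\,N'$, then for each $a$ we have $|N|\subseteq|N'\{a/x\}|$. So $f\Vdash\neg\neg N'\{a/x\}$, and $\C f\Vdash N'\{a/x\}$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{logic}
Let $p$ prove $\Gamma\vdash A\mid\Delta$ from axioms that are realized by their terms. Assign values in $\M$ to the individual variables. Then $p^*$ realizes $A$ when its variables are replaced by realizers of the formulas of $\Gamma$ and of the negations of the formulas of $\Delta$.
\end{lem}

\begin{proof}
By induction on $p$. The rules for $\imp$, $\wedge$ and $\forall$ restate the definition of the truth values. For $(\bot_i)$, we have $k\Vdash\neg N$ and $M\Vdash N$, so $k\,M\Vdash\bot$. For $(\bot_e)$, the induction hypothesis says that $\lambda k.M\Vdash\neg\neg N$, and Lemma~\ref{stable} applies.
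\end{proof}

\subsubsection{Adequacy for Peano arithmetic}

Put $\cst k^*=\lambda xy.x$, $\cst s^*=\lambda xyz.x\,z\,(y\,z)$, $\cst 0^*=\num0$, $\cst S^*=\cst{succ}$ and $\cst{rec}^*=\cst{rec}$.

\begin{lem}\label{arith}
The term $\lambda x.x$ realizes the equations and the Leibniz scheme, $\Omega$ realizes $\cst Sx\neq\cst 0$, and $\cst{rec}$ realizes $(\mathrm{ind}\rr)$. Moreover $\cst c^*\Vdash\rel{\cst c}$ for each constant $\cst c$, and $\num0_\sigma\Vdash\rel{\cst 0^\sigma}$.
\end{lem}

\begin{proof}
For a true equation $a=b$ we have $|a\neq b|=|\bot|$, and $|\cst Sa\neq\cst 0|$ is all of $D_0$. For the Leibniz scheme, let $f\Vdash\neg A(a)$ and $g\Vdash A(b)$. If $a=b$ then $f\,g\in P=|a\neq b|$, and otherwise everything realizes $a\neq b$. If $f$ and $g$ realize the premises of $(\mathrm{ind}\rr)$, then $\cst{rec}\,f\,g\,\num n\Vdash A(n)$ by induction on $n$. Finally, each $\cst c^*$ obeys the same defining equations as $\cst c$. This gives $\cst c^*\Vdash\rel{\cst c}$, using induction on the numeral argument in the case of $\cst{rec}$. The claim about $\num0_\sigma$ follows by induction on $\sigma$.
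\end{proof}

\subsubsection{Adequacy for the axiom of choice}

\begin{thm}\label{choice}
If $\M$ is closed under sequences and $P$ is open, then $M_{\mathrm{DC}}\Vdash(\mathrm{DC}\rr)$.
\end{thm}

\begin{proof}
Fix the parameters of $A$, and let
\[
\phi\Vdash\allr x\,\allr y\bigl(\forall z\,\neg A(x,y,z)\imp\forall x'A(x',y,y)\bigr),\qquad
\psi\Vdash\forall v\,\neg\allr x\,A(x,v\,x,v\,(\cst Sx)).
\]
Put $\Phi=\cst{barrec}\,(\lambda s.\phi\,|s|\,(\cst{last}\,s))\,\psi$. We must show that $\Phi\,\epsilon\in P$. For every list $s$,
\[
\Phi\,s=\psi\,(s\pad h_s),\qquad\text{where}\quad
h_s=\phi\,|s|\,(\cst{last}\,s)\,k_s\quad\text{and}\quad k_s=\lambda x.\Phi\,(s*x).
\]

Start from $s_0=\epsilon$ and $b_0=\cst 0^\sigma$. As long as $k_{s_n}$ fails to realize $\forall z\,\neg A(n,b_n,z)$, choose $b_{n+1}$ and $\xi_n$ witnessing the failure, and put $s_{n+1}=s_n*\xi_n$. Thus
\begin{equation}\label{step}
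\xi_n\Vdash A(n,b_n,b_{n+1})\qquad\text{and}\qquad\Phi\,s_{n+1}\notin P.
\end{equation}
If this never stops, let $\gamma$ be given by Definition~\ref{open} for the sequence $(\xi_n)$. If it stops at $s=s_\ell$, let $\gamma=s\pad h_s$, and put $b_n=b_\ell$ for $n>\ell$. In that case $\cst{last}\,s$, which is $\num0_\sigma$ or $\pi_1\xi_{\ell-1}$, realizes $\rel{b_\ell}$. Since $k_s\Vdash\forall z\,\neg A(\ell,b_\ell,z)$, the hypothesis on $\phi$ gives $h_s\Vdash A(n,b_\ell,b_\ell)$ for all $n$.

In both cases $\gamma\,\num n\Vdash A(n,b_n,b_{n+1})$ for all $n$. Taking $b$ in $\M$ with $b\,n=b_n$, we obtain $\gamma\Vdash\allr x\,A(x,b\,x,b\,(\cst Sx))$, and hence $\psi\,\gamma\in P$. Therefore $\Phi\,s_m=\psi\,(s_m\pad h_{s_m})\in P$ for some $m$: by openness in the infinite case, and with $m=\ell$ in the finite case. By~\eqref{step}, $m=0$.
\end{proof}

\begin{thm}\label{adequacy}
Suppose that $\M$ is closed under sequences and $P$ is open, and let $A$ be closed.
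\begin{enumerate}
\item If $p$ proves $A$ in $\CAr$, then $p^*\Vdash A$.
\item From a proof of $A$ in $\CA$ one computes a closed PCF term, independent of $\M$, $D$ and $P$, that realizes $A\rr$.
\end{enumerate}
\end{thm}

\begin{proof}
The first claim follows from Lemmas~\ref{logic} and~\ref{arith} and Theorem~\ref{choice}.

For the second, repeat the induction of Lemma~\ref{logic} with all formulas relativized. Each individual variable $x^\sigma$ now serves also as a program variable of type $\sigma^*$, which is replaced by a realizer of $\rel a$ when $x$ has the value $a$. Let $t^*$ be the individual $t$ with each constant $\cst c$ replaced by $\cst c^*$. Then $t^*\Vdash\rel t$ by Lemma~\ref{arith}. Only the quantifier rules change: introduction turns $M$ into $\lambda x.M$, and elimination at $t$ turns $M$ into $M\,t^*$. Any variable left free at the end receives the value $\cst 0^\sigma$ and the realizer $\num0_\sigma$.

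It remains to realize the relativized axioms. Dummy abstractions take care of the quantifiers of the universal closure. After this, the axioms of $\PA$ are covered by Lemma~\ref{arith}. For $(\mathrm{DC})$, let
\[
f\Vdash\allr x\,\allr y\,\neg\allr z\,\neg B\rr(x,y,z),\qquad
g\Vdash\allr v\,\neg\allr x\,B\rr(x,v\,x,v\,(\cst Sx)).
\]
As in~\cite{Blot}, use the formula $A(x,y,z)\equiv\rel z\wedge(\rel y\wedge B\rr(x,y,z))$, and put
\begin{align*}
\phi&=\lambda nyk.\pair y{\pair y{\C(\lambda k'.r)}},\qquad\text{where }
r=f\,n\,y\,(\lambda zq.k\,\pair z{\pair yq}),\\
\psi&=\lambda w.g\,(\lambda n.\pi_1(\pi_2(w\,n)))\,(\lambda n.\pi_2(\pi_2(w\,n))).
\end{align*}
These satisfy the two hypotheses in the proof of Theorem~\ref{choice}. Indeed, if $n$, $y$ and $k$ realize the premises required of them, then $r\in P$. So $\C(\lambda k'.r)$ realizes every instance of $B\rr$, by Lemma~\ref{stable}. If $w\Vdash\allr x\,A(x,v\,x,v\,(\cst Sx))$, then the two arguments of $g$ realize $\rel v$ and $\allr x\,B\rr(x,v\,x,v\,(\cst Sx))$ respectively. Hence $M_{\mathrm{DC}}\,\phi\,\psi\in P$, and $\lambda fg.M_{\mathrm{DC}}\,\phi\,\psi$ is the required realizer.
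\end{proof}

\subsection{Extraction}

\begin{thm}\label{extraction}
From a proof in $\CA$ of a closed formula $\forall x^\sigma\exists y^\iota\,(t=_\tau u)$ one computes a closed PCF term $E$ with the following property. Let $\M$ be closed under sequences, and let $e\in D_{I\to0}$ be such that all subsets of $\{e\,\num n:n\in\N\}$ are open. Then for every $a\in\sigma^\M$ and $\phi\Vdash\rel a$ there is $n\in\N$ such that
\[
\M\models t(a,n)=u(a,n)\qquad\text{and}\qquad E\,\phi\,e=e\,\num n.
\]
In particular, in a category of continuations satisfying \textup{(Seq)} and \textup{(Cont)}, the $\lambda\mu$-term $M=\lambda x.\mu\kappa.E\,x\,(\lambda y.[\kappa]y)$ satisfies $M\,\phi=\num n$ for such an $n$.
\end{thm}

As in~\cite{Blot}, in the last equation the binder $\mu\kappa$ also binds the output variable of $\phi$, if $\phi$ uses it.

\begin{proof}
Theorem~\ref{adequacy} gives a term $Q$ realizing $\allr x\,\neg\allr y\,\neg\neg(t\neq u)$ for every open pole. Put $E=\lambda xe.Q\,x\,(\lambda yw.w\,(e\,y))$, and choose
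\[
P=\{e\,\num n:\M\models t(a,n)=u(a,n)\}.
\]
For every $n$ we have $e\,\num n\Vdash t(a,n)\neq u(a,n)$: if the two sides are equal then $e\,\num n\in P$, and otherwise everything is a realizer. Hence $\lambda yw.w\,(e\,y)\Vdash\allr y\,\neg\neg(t(a,y)\neq u(a,y))$, and so $E\,\phi\,e\in P$. For the last claim take $e=\lambda y.[\kappa]y$ and use $\mu\kappa.[\kappa]\num n=\num n$.
\end{proof}

\subsection{On the assumptions}\label{assumptions}

The proof is now complete. This section compares our assumptions with a literal reading of those in~\cite{Blot}.

\paragraph{Continuity.}
Openness holds in the Scott model with $D_I=D_0=\N_\bot$, for every $P\subseteq\N$. Let $\gamma$ be the strict function with $\gamma\,i=\xi_i$, and let $\gamma_m$ agree with $\gamma$ on $i<m$ and be undefined elsewhere. If $\psi\,\gamma\in P$, then $\psi\,\gamma_m=\psi\,\gamma$ for some $m$, because $\gamma=\bigsqcup_m\gamma_m$. Since $\gamma_m\sqsubseteq(\epsilon*\xi_0*\dots*\xi_{m-1})\pad h$ for all $h$, the set $P$ is open. So Theorem~\ref{extraction} applies in this model, with $e$ the identity.

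By contrast, (Cont) also constrains divergent computations, and taken literally it is too strong. Let $\gamma=\lambda i.\num0$, and let $\psi$ search for the first nonzero value of its argument and pass it to $[\kappa]$. Continuing $\gamma$ from position $m$ with $\num1$ or with $\num2$ gives $\num1=\num2$. By $\cst{pred}$ and $\cst{if}_0$, every $D_T$ is then a singleton. This is why we proved the theorems for open poles, making no use of this collapse.

\paragraph{Closure under sequences.}
Theorem~\ref{choice} is false if $\M$ is only required to satisfy the first-order scheme $(\mathrm{DC})$. Henkin's construction, run with an oracle for the halting problem, gives a model $\M$ of $\CA$ with a $\Delta^0_2$ diagram. Let $F(x,z)$ be an arithmetical definition of a function $\chi:\N\to\N$ that is not $\Delta^0_2$. Take $P=\emptyset$ and $A\equiv\rel z\wedge F\rr(x,z)$.

With this pole a negative formula is realized by everything or by nothing, and by induction on formulas $F\rr(n,j)$ is realized exactly when $j=\chi(n)$. So $\forall z\,\neg A(n,b,z)$ has no realizer, and everything realizes the premise of $(\mathrm{DC}\rr)$. No $v$ in $\M$ satisfies $v\,(n+1)=\chi(n)$ for all $n$, since $\chi$ would then be $\Delta^0_2$. So everything realizes $\forall v\,\neg\allr x\,A(x,v\,x,v\,(\cst Sx))$. A realizer of $(\mathrm{DC}\rr)$ would therefore produce an element of the empty pole. This argument works for every $D$.

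For extraction, a standard gluing argument removes the assumption, both for numerical inputs and under the literal hypotheses of~\cite{Blot}.

\begin{prop}
Theorem~\ref{extraction} holds for every model $\M$ of $\PA$ if $\sigma=\iota$. It holds for every $\M$ and every $\sigma$ in a category of continuations satisfying \textup{(Seq)} and \textup{(Cont)}.
\end{prop}

\begin{proof}
Define $\M'$ as follows. Its sort $\iota$ is $\N$. Its elements of an arrow sort are all pairs $x=(c,G)$, where $c$ is an element of $\M$ of that sort and $G$ is any function between the relevant sorts of $\M'$. Application is given by $G$. The \emph{label} of $x$ is $x^\flat=c$, and $n^\flat=n$. The constants act by their defining equations, and their partial applications are labelled by the corresponding applications in $\M$. For instance, $\cst k$ is interpreted by $(\cst k,x\mapsto(\cst k\,x^\flat,y\mapsto x))$. Then $\M'$ is a model of $\PA$ closed under sequences.

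Call $c$ in $\M$ \emph{standard} if $\rel c$ has a realizer. The constants are standard, and standard elements are closed under application. Call every $n\in\N$ \emph{faithful}. Call an element $x$ of $\M'$ of arrow sort faithful if $x^\flat$ is standard and, for all faithful $y$, the element $x\,y$ is faithful with label $x^\flat y^\flat$. The constants are faithful by their defining equations. By induction on sorts, every standard $c$ labels a faithful element: send each faithful $y$ to a faithful element labelled $c\,y^\flat$, and the other $y$ anywhere.

Let $a'$ be faithful with label $a$. Then $\phi\Vdash\rel{a'}$. This is clear if $\sigma=\iota$. Under (Cont) each $D_T$ is a singleton, and by induction on sorts $\rel x$ is realized for every $x$ in $\M'$. Theorem~\ref{extraction} for $\M'$ now gives $n$ with $E\,\phi\,e=e\,\num n$ and $t(a',n)=u(a',n)$. Taking labels gives $t(a,n)=u(a,n)$ in $\M$.
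\end{proof}

\section*{Conclusion}

Adequacy for classical analysis rests on two short arguments: Lemma~\ref{stable} for classical logic and Theorem~\ref{choice} for dependent choice. Neither uses the structure of a category of continuations. Lemma~\ref{same} explains why: the direct interpretation of a classical proof is equal to a pure PCF term, and control is needed only to return the final answer through $\kappa$. This depends on the type of every negative formula being built down to $0$. The argument does not apply as it stands to second-order logic, where classical reasoning is also used at predicate variables.

\end{document}
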